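# A counterexample to the Rearrangement Conjecture, and a sharper rearrangement theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rearrangement Conjecture of Kitaev, Liese, Remmel and Sagan states that words which are Wilf-equivalent in the generalized factor order on the positive integers are rearrangements of each other. Pantone and Vatter proved this conclusion for strongly Wilf-equivalent words, whose occurrence generating functions $A_u(x,y,z)$ and $A_v(x,y,z)$ agree identically. We show that agreement at a single value of $z$ suffices, provided that the value is large, or small and nonzero. The conjecture itself is the case $z=0$, and we show that it is false. Our counterexample uses three letters, which is the minimum possible. In fact, no fixed order of agreement at $z=0$ forces two words to be rearrangements.

## 1. Introduction

Let $\mathbb P$ be the set of positive integers. For a word $w\in\mathbb P^*$, write $|w|$ for its length and $\|w\|$ for the sum of its letters. All intervals below are intervals of integers, and exponents on letters or words denote repetition. For a nonempty word $u$ of length $k$, put
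$$\operatorname{Em}(u,w)=\{s\in[1,|w|-k+1] : w_{s+i-1}\ge u_i \text{ for } 1\le i\le k\},$$
$$A_u(x,y,z)=\sum_{w\in\mathbb P^*}x^{|w|}y^{\|w\|}z^{|\operatorname{Em}(u,w)|}.$$
The words $u$ and $v$ are *Wilf-equivalent* if $A_u(x,y,0)=A_v(x,y,0)$, and *strongly Wilf-equivalent* if $A_u(x,y,z)=A_v(x,y,z)$. They are *rearrangements* if they have the same multiset of letters.

### Previous results

Kitaev, Liese, Remmel and Sagan [4] conjectured that Wilf-equivalent words are rearrangements.

Langley, Liese and Remmel [5] proved this when both words are weakly increasing and then weakly decreasing. They also proposed a strong rearrangement conjecture: every Wilf-equivalence is witnessed by a bijection of $\mathbb P^*$ that sends each word to a rearrangement of itself. This implies the original conjecture.

The best general result is the theorem of Pantone and Vatter [6, Theorem 1.1] that strongly Wilf-equivalent words are rearrangements. They conjectured that Wilf-equivalence implies strong Wilf-equivalence [6, Conjecture 1.2].

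Later work concerns the stronger equivalences. Fidler, Glasscock, Miceli, Pantone and Xu [1] gave a geometric sufficient condition for strong Wilf-equivalence, and recorded the Rearrangement Conjecture as open. Hadjiloucas, Michos and Savvidou [3] characterized super-strong Wilf-equivalence, in which the sets $\operatorname{Em}$ themselves are equidistributed. To our knowledge, all three conjectures above have remained open.

### New results

**Theorem 1.** The words
$$u=2^5\,3^{11}\;113331133\;113331133,$$
$$v=2^5\,3^{11}\;113331233\;112331133$$
of length $34$ are Wilf-equivalent but are not rearrangements.

Thus the Rearrangement Conjecture and its strengthening in [5] are false. By the theorem of Pantone and Vatter, $u$ and $v$ are not strongly Wilf-equivalent, so their conjecture is false too. Wilf-equivalent words have equal length and equal sum, so no two-letter alphabet contains a counterexample.

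Say that two words are *$r$-equivalent* if
$$\sum_{w:\ \operatorname{Em}(u,w)=E}x^{|w|}y^{\|w\|}=\sum_{w:\ \operatorname{Em}(v,w)=E}x^{|w|}y^{\|w\|}\qquad\text{for every set $E$ with } |E|\le r.$$
So $0$-equivalence is Wilf-equivalence, and $r$-equivalence implies $A_u\equiv A_v \pmod{z^{r+1}}$.

**Theorem 2.** Let $r\ge0$ and $k=50r^2+81r+34$.

1. There are two $r$-equivalent words in $\{1,2,3\}^k$ that are not rearrangements.
2. For every $N\ge2$ there are $N$ pairwise $r$-equivalent words in $\mathbb P^k$, no two of which are rearrangements.

Away from $z=0$, the theorem of Pantone and Vatter can be strengthened considerably. Let $\lambda_1(u)\ge\dots\ge\lambda_k(u)$ be the letters of $u$ in sorted order, and put
$$\Lambda_u(z)=\sum_{i=1}^k\lambda_i(u)\,z^{k-i}.$$

**Theorem 3.** Let $z_0\in\mathbb C\setminus\{0,1\}$. If
$$A_u(x,y,z_0)=A_v(x,y,z_0),\tag{$*$}$$
then $|u|=|v|$, $\|u\|=\|v\|$ and $\Lambda_u(z_0)=\Lambda_v(z_0)$. Consequently, $u$ and $v$ are rearrangements in each of the following cases.

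1. All letters of $u$ and $v$ are at most $h$, where $h\ge2$, and $(*)$ holds for **one** $z_0$ with $0<|z_0|\le 1/h$ or $|z_0|\ge h$.
2. The word $u$ has $d$ distinct letters, and $(*)$ holds for $2d-1$ distinct positive reals $z_0\ne1$.

For example, over $\{1,2,3\}$, equality at any one point $z_0\in(0,1/3]$ forces rearrangement, while agreement to any fixed order at $z=0$ does not. Our proof of Theorem 3 does not use the theorem of Pantone and Vatter.

In Section 7 we also show that counterexamples over $\{1,2,3\}$ are exponentially rare. No proof in this paper relies on computer calculation.

## 2. Level sets

The *level sets* of a word $u$ are
$$L_j(u)=\{i:u_i\ge j\},\qquad j\ge2.$$
They are rows of the skyline diagram of [1]. For a finite set $S\subset\mathbb Z$, define
$$f_u(S)=\sum_{j\ge2}|S+L_j(u)|,$$
where $S+L=\{s+t:s\in S,\ t\in L\}$. Translating $S$, or translating any individual level set, does not change this number.

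Let $n\ge k=|u|$ and $S\subseteq I=[1,n-k+1]$. A word $w\in\mathbb P^n$ satisfies $S\subseteq\operatorname{Em}(u,w)$ if and only if $w_t\ge j$ whenever $t+1\in S+L_j(u)$. The letterwise smallest such word has sum $n+f_u(S)$. Hence
$$\sum_{\substack{w\in\mathbb P^n\\ S\subseteq\operatorname{Em}(u,w)}}y^{\|w\|}=\Big(\frac y{1-y}\Big)^n y^{f_u(S)}.$$
Inclusion–exclusion and the binomial theorem now give
$$\sum_{\substack{w\in\mathbb P^n\\ \operatorname{Em}(u,w)=E}}y^{\|w\|}=\Big(\frac y{1-y}\Big)^n\sum_{E\subseteq S\subseteq I}(-1)^{|S\setminus E|}\,y^{f_u(S)},\tag{1}$$
$$[x^n]A_u(x,y,z)=\Big(\frac y{1-y}\Big)^n\sum_{S\subseteq I}(z-1)^{|S|}\,y^{f_u(S)}.\tag{2}$$
These identities are standard. Identity (2) is the sieve behind the Goulden–Jackson cluster method [2], as used in [6], and the argument for (1) appears in [3].

## 3. An exchange lemma

We give a condition under which one point can be moved from one level set to another without changing (1).

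Let $\mathcal L$ be a family of finite subsets of $\mathbb Z$, and let $0<q<d$ be integers. Say that $d$ *forces* $q$ if
$$t\notin L\ \text{ and }\ t+d\notin L\quad\Longrightarrow\quad t+q\notin L\qquad\text{for all }L\in\mathcal L,\ t\in\mathbb Z.$$
Call $d$ *$r$-hidden* for $\mathcal L$ if it forces at least $r+1$ different values of $q$. These notions are unchanged by translating individual members of $\mathcal L$.

If $s_2-s_1=d$ and $d$ forces $q$, then
$$(s_2-q)+L\subseteq\{s_1,s_2\}+L\qquad\text{for all }L\in\mathcal L.\tag{3}$$
Indeed, if $\tau\notin\{s_1,s_2\}+L$, apply the definition with $t=\tau-s_2$.

Now fix finite sets $J,K\subset\mathbb Z$ and an integer $P\notin J\cup K$. For $L\in\{J,K\}$, write $L^+=L\cup\{P\}$ and
$$T_L(S)=\{s\in S:s+P\notin S+L\}.$$
Then
$$T_L(S)+P=(S+L^+)\setminus(S+L),\qquad\text{so}\qquad |S+L^+|=|S+L|+|T_L(S)|.\tag{4}$$

**Lemma 4.** Let $\mathcal L=\{J,J^+,K,K^+\}$. Suppose that $|t-P|$ is $r$-hidden for $\mathcal L$ for every $t$ in the symmetric difference $J\mathbin\triangle K$. Let $u,v$ be words of equal length whose nonempty level sets are all translates of members of $\mathcal L$. If there is a constant $\kappa$ such that
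$$f_v(S)-f_u(S)=\kappa\big(|T_J(S)|-|T_K(S)|\big)\qquad\text{for all finite }S,$$
then $u$ and $v$ are $r$-equivalent.

*Proof.* Fix $I$ and $E$ in (1), with $|E|\le r$. Call a set $S$ with $E\subseteq S\subseteq I$ *bad* if $T_J(S)\ne T_K(S)$. A set that is not bad contributes equally to (1) for $u$ and for $v$. We cancel the bad sets in pairs by adding or removing a redundant element, the classical device behind Whitney's broken-circuit theorem.

Let $S$ be bad, and let $s$ be the least element of $T_J(S)\mathbin\triangle T_K(S)$. Then $s\in S$, and $s+P$ lies in exactly one of $S+J$ and $S+K$. Thus $s+P=s'+t$ for some $s'\in S$ and $t\in J\mathbin\triangle K$. In particular, $|s-s'|=|t-P|$ is $r$-hidden.

Among all $s'\in S$ for which $|s-s'|$ is $r$-hidden, choose the one farthest from $s$, taking the smaller in case of a tie. Put
$$F=\{\max(s,s')-q:\ |s-s'|\text{ forces }q\}.$$
This set has at least $r+1$ elements, all strictly between $s$ and $s'$. Let $\sigma$ be the least element of $F\setminus E$, and set $S^*=S\mathbin\triangle\{\sigma\}$. Then $E\subseteq S^*\subseteq I$.

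Both $S$ and $S^*$ contain $s$ and $s'$. By (3), $S^*+L=S+L$ for every $L\in\mathcal L$. It follows that $f_u(S^*)=f_u(S)$ and $f_v(S^*)=f_v(S)$.

By (4), the sets $T_J$ and $T_K$ are also unchanged. So $S^*$ is bad and yields the same $s$. It yields the same $s'$, because $\sigma$ is strictly closer to $s$ than $s'$ is. Hence it yields the same $\sigma$.

Therefore $S\mapsto S^*$ is a sign-reversing involution on the bad sets that preserves both $f_u$ and $f_v$. The bad sets contribute zero to (1) for each word. ∎

## 4. Proof of Theorem 1

The word $u$ contains eight 1's and $v$ contains seven, so they are not rearrangements.

Number the positions of both words from $-16$ to $17$, so that the first 1 is at position $0$. Put $P=6$ and
$$J=[-16,17]\setminus\{0,1,5,6,9,10,14,15\},$$
$$K=[-16,12]\setminus\{-5,-4,0,1,4,5,6,9,10\}.$$
The nonempty level sets are
$$L_2(u)=J,\qquad L_3(u)=K^++5,\qquad L_2(v)=J^+,\qquad L_3(v)=K+5.$$
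By (4), $f_v-f_u=|T_J|-|T_K|$. Moreover,
$$J\mathbin\triangle K=\{-5,-4,4,13,16,17\},$$
and the distances of these points from $P$ are $11,10,2,7,10,11$. By Lemma 4, it suffices to show that $2$, $7$, $10$ and $11$ are $0$-hidden.

Let $L\in\{J,J^+,K,K^+\}$, let $d\le11$, and suppose that $t,t+d\notin L$. Each of the four sets contains $[-16,-6]$. So if $t<-16$, then $t+d<-16$, and nothing between $t$ and $t+d$ lies in $L$. The same conclusion holds if $t>\max L$. We may therefore assume that $t$ is a *hole* of $L$, meaning a nonmember between $\min L$ and $\max L$.

* **$2$ forces $1$.** None of the four sets has an isolated element.
* **$7$ forces $4$.** The holes $t$ with $t+7\notin L$ are $14,15$ for $J$ and $J^+$, they are $6,9,10$ for $K$, and they are $9,10$ for $K^+$. In each case $t+4\notin L$.
* **$10$ and $11$ force $9$.** In each of the four sets, every hole $t$ satisfies $t+9\notin L$.

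Hence $u$ and $v$ are Wilf-equivalent. ∎

## 5. Proof of Theorem 2

### The words

Fix $r\ge0$ and put
$$a=2r+2,\qquad b=3r+2,\qquad c=a+b+1,\qquad p=2c-1=c+a+b,$$
$$\ell=(2r+1)p+a,\qquad e=(3r+2)p-r.$$
Fix positive integers $m<h$. For $1\le\beta\le m\le\gamma\le h$, define a *block* of length $p$ by
$$B(\beta,\gamma)=1^a\,\gamma\,h^b\,1^{a-1}\,\beta\,h^b.$$
Its letters, indexed by *offsets* in $[0,p)$, are as follows.

| offset | $[0,a)$ | $a$ | $[a+1,c)$ | $[c,c+a-1)$ | $c+a-1$ | $[c+a,p)$ |
|---|---|---|---|---|---|---|
| letter | $1$ | $\gamma$ | $h$ | $1$ | $\beta$ | $h$ |

Let $W(\beta,\gamma)$ be obtained from
$$m^c\;h^\ell\;B(m,h)^r\;B(\beta,h)\;B(1,\gamma)\;B(1,m)^{2r}$$
by deleting the last $r$ letters. Its length is $c+\ell+e=50r^2+81r+34$.

**Proposition 5.** For fixed $r$, $m$ and $h$, the $r$-equivalence class of $W(\beta,\gamma)$ depends only on $\beta+\gamma$.

This implies Theorem 2. Take $m=N$ and $h=2N-1$. The words $W(i,2N-i)$, for $1\le i\le N$, are then pairwise $r$-equivalent. They agree outside two positions, and the multisets $\{i,2N-i\}$ in those positions are distinct. So no two are rearrangements. The case $N=2$ gives part 1.

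### Their level sets

Number the positions of $W(\beta,\gamma)$ by $[-\ell-c,e)$. Block $n$, for $0\le n\le3r+1$, then starts at position $np$. The variable letters $\beta$ and $\gamma$ are at positions
$$P=rp+c+a-1\qquad\text{and}\qquad Q=(r+1)p+a=P+c,$$
respectively. Define $J$ and $M$ as follows.

* $J$ is $[-\ell-c,e)$ with the following positions $t\ge0$ removed: those with offset in $[0,a)\cup[c,c+a-1)$, and those with offset $c+a-1$ and $t\ge P$.
* $M$ is $[-\ell,e)$ with the following positions $t\ge0$ removed: those with offset in $[0,a)\cup[c,c+a)$, and those with offset $a$ and $t\ge Q$.

From the table,
$$L_j(W(\beta,\gamma))=\begin{cases}J\cup\{P\},&2\le j\le\beta,\\ J,&\beta<j\le m,\\ M\cup\{Q\},&m<j\le\gamma,\\ M,&\gamma<j\le h.\end{cases}$$
Put $K=M-c$. Then $P\notin J\cup K$ and $K^+=(M\cup\{Q\})-c$. By (4),
$$f_{W(\beta,\gamma)}(S)=(m-1)|S+J|+(h-m)|S+K|+(\beta-1)|T_J(S)|+(\gamma-m)|T_K(S)|.$$
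So Proposition 5 follows from Lemma 4 once we show that $|t-P|$ is $r$-hidden for every $t\in J\mathbin\triangle K$. For $r=0$, the objects $J$, $K$ and $P$ are those of Section 4, where this was checked. Assume from now on that $r\ge1$.

### Hidden distances

**Lemma 6.** Let $0<d\le\ell$. If $d>(r+1)p$ or $d\equiv\pm a\pmod p$, then $d$ is $r$-hidden for $\{J,J^+,K,K^+\}$.

*Proof.* By translation invariance, we may work with $L\in\{J,\,J^+,\,M,\,M\cup\{Q\}\}$. Each of these sets has the following properties.

* **(A)** $L$ begins with at least $\ell$ consecutive integers, and its initial run ends at $-1$.
* **(B)** If $t\ge0$ and $t\notin L$, then $t+p\notin L$.
* **(C)** Every maximal run of consecutive elements of $L$ has length at least $b-r=a$.
* **(D)** If offset $a$ of a block is not in $L$, then neither is offset $c+a-1$ of that block.

Suppose $t,t+d\notin L$. If $t<0$, then (A) and $d\le\ell$ give $t+d<\min L$, so nothing between $t$ and $t+d$ lies in $L$. We may thus assume $t\ge0$.

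*Case 1: $d>(r+1)p$.* By (B), $d$ forces $p,2p,\dots,(r+1)p$.

*Case 2: $d=ip+a$ with $i\ge0$.* By (B), $t+ip\notin L$. Also $t+ip+a\notin L$. By (C), nothing between these two points lies in $L$. So $d$ forces $ip+1,\dots,ip+a-1$, and $a-1\ge r+1$.

*Case 3: $d=ip+p-a$ with $i\ge0$.* Put $t'=t+ip$. Then $t'\notin L$ by (B), and $t'+p-a\notin L$. We claim that
$$t'+q\notin L\qquad\text{for all }q\in[a+b-r,\;a+b].$$
These are $r+1$ values with $0<q<p-a$, so the claim finishes the proof.

The claim is clear if $t'\ge e$. Otherwise, write $t'=np+o$ with $0\le n\le3r+1$. Since $t'\notin L$, the offset $o$ lies in $[0,a]\cup[c,c+a)$.

Suppose first that $o\in[c,c+a)$. If $n\le3r$, then $t'+p-a$ lies in block $n+1$ at offset $o-a\in[b+1,c)\subseteq[a+1,c)$. It would then belong to $L$, a contradiction. So $n=3r+1$, and
$$t'+q\ge np+c+a+b-r=e.$$
Thus $t'+q\notin L$.

Suppose next that $o\in[0,a]$. If $o<a-r$, then $t'+p-a$ lies in block $n$ at an offset in $[p-a,p-r)\subseteq[c+a,p-r)$. It would then belong to $L$, even in the truncated last block. So $a-r\le o\le a$, and
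$$c+1=2a+b-2r\ \le\ o+q\ \le\ 2a+b=c+a-1.$$
Offsets in $[c,c+a-1)$ are never in $L$. The remaining possibility, $o+q=c+a-1$, requires $o=a$, and then (D) applies. ∎

### The symmetric difference

Let $t\in J\mathbin\triangle K$. There are three ranges to consider.

*Range $t<0$.* The set $J$ contains all of $[-\ell-c,0)$, while $K$ contains all of it except $[-c,a-c)$. Neither set has smaller elements. Hence $t\in[-c,a-c)$, and
$$P-t>P+c-a=(r+1)p.$$

*Range $0\le t<e-c$.* We have $-c\equiv c-1\pmod p$ and $Q-c=P$. So a position in this range is missing from $K$ exactly when its offset lies in $[0,a)\cup[c-1,c+a-1)$, or its offset is $c+a-1$ and it is at least $P$. Comparing with $J$, we find that $t$ has offset $c-1$. Thus $t-P\equiv-a\pmod p$.

*Range $t\ge e-c$.* Here $t<e$. Since $a+r<p$ and $r\ge1$,
$$t-P\ge e-Q=(2r+1)p-a-r>2rp\ge(r+1)p.$$

In all three ranges $-c\le t\le e-1$. Since $P+c=Q\le\ell$ and $e-1-P=\ell$, we have $0<|t-P|\le\ell$. Lemma 6 therefore shows that $|t-P|$ is $r$-hidden. This proves Proposition 5 and Theorem 2. ∎

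## 6. Proof of Theorem 3

Fix $z_0\ne1$, let $k=|u|$, and write $L_j=L_j(u)$. For $n\ge0$, define the polynomial
$$G_n(y)=\sum_{S\subseteq[1,n]}(z_0-1)^{|S|}\,y^{f_u(S)}.$$
In particular, $G_1=1+(z_0-1)y^{\|u\|-k}$, which is not the constant $1$. By (2), $k$ is the least $n$ for which
$$[x^n]A_u(x,y,z_0)\ne\big(y/(1-y)\big)^n.$$
So $A_u(x,y,z_0)$ determines $k$. By (2) again, it determines every $G_n$, and hence $\|u\|$. This much also holds for $z_0=0$.

Now let $z_0\neq0,1$. An integer $t$ lies in $S+L_j$ exactly when $S$ meets $(t-L_j)\cap[1,n]$, a set of size $|L_j\cap[t-n,t)|$. The sum of $(z_0-1)^{|S|}$ over all $S\subseteq[1,n]$ that meet a given $i$-element subset is $z_0^n-z_0^{n-i}$. Differentiating $G_n$ at $y=1$ therefore gives
$$z_0^{-n}G_n'(1)=\sum_{j\ge2}\sum_{t\in\mathbb Z}\Big(1-z_0^{-|L_j\cap[t-n,t)|}\Big).$$

Let $n\ge k$, and slide the window $[t-n,t)$ across $[1,k]$. Its nonempty intersections with $[1,k]$ are each nonempty proper prefix once, each nonempty proper suffix once, and the whole interval $n-k+1$ times. Subtracting the case $n=k$ from the case $n=k+1$ leaves one copy of the whole interval:
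$$z_0^{-k-1}G_{k+1}'(1)-z_0^{-k}G_k'(1)=\sum_{j\ge2}\big(1-z_0^{-|L_j|}\big)=(z_0-1)\sum_{i=1}^k\big(\lambda_i(u)-1\big)z_0^{-i}.$$
The last equality uses the geometric series and the fact that exactly $\lambda_i(u)-1$ indices $j\ge2$ have $|L_j|\ge i$. Hence $A_u(x,y,z_0)$ determines $\Lambda_u(z_0)$. This proves the first assertion.

For the two consequences, suppose that $D=\Lambda_u-\Lambda_v$ is not the zero polynomial.

In case 1, the coefficients of $D$ are integers of absolute value at most $h-1$. If $D$ has degree $g$ and $|z|\ge h$, then
$$(h-1)\sum_{i=0}^{g-1}|z|^i\le|z|^g-1,$$
so $D(z)\ne0$. The same argument for the reversed polynomial shows that $D(z)\ne0$ when $0<|z|\le1/h$. This contradicts $D(z_0)=0$.

In case 2, split $[1,k]$ into the $d$ intervals on which $\lambda_i(u)$ is constant. On each of them, $\lambda_i(u)-\lambda_i(v)$ is weakly increasing in $i$. So the coefficient sequence of $D$ has at most $d+(d-1)$ sign changes. By Descartes' rule of signs, $D$ has at most $2d-1$ positive roots. But $D$ vanishes at the $2d-1$ given points, and also at $1$ because $\|u\|=\|v\|$. This is a contradiction. ∎

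## 7. Three-letter counterexamples are rare

Over $\{1,2,3\}$, every counterexample must have a hidden distance.

**Proposition 7.** Suppose $u\in\{1,2,3\}^k$ is Wilf-equivalent to a word $v\in\{1,2,3\}^*$ that is not a rearrangement of $u$. Then some $d<k$ is $0$-hidden for $\{L_2(u),L_3(u)\}$. Consequently, the proportion of such words $u$ in $\{1,2,3\}^k$ is at most $k^2(26/27)^{k/7}$.

*Proof.* Take $z_0=0$ in the first paragraph of Section 6. The words $u$ and $v$ have the same length, the same sum, and the same polynomials $G_n$. So, for each $d\ge1$, they share the polynomial
$$H_d=G_{d+1}-2G_d+G_{d-1}=\sum_{\{0,d\}\subseteq S\subseteq[0,d]}(-1)^{|S|}y^{f_u(S)}.$$
If $d$ forces some $q$, then adding or removing $d-q$ shows that $H_d=0$, by (3). If $d$ forces nothing, then every $S$ with $\{0,d\}\subsetneq S\subseteq[0,d]$ has $f_u(S)>f_u(\{0,d\})$. In that case the lowest term of $H_d$ is $y^{f_u(\{0,d\})}$.

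Suppose that no $d<k$ is $0$-hidden for $u$. Then the same holds for $v$, and $f_u(\{0,d\})=f_v(\{0,d\})$ for all $0\le d<k$. Now
$$f_u(\{0\})=|L_2(u)|+|L_3(u)|,$$
$$\sum_{d=1}^{k-1}\big(2f_u(\{0\})-f_u(\{0,d\})\big)=\binom{|L_2(u)|}2+\binom{|L_3(u)|}2.$$
These two quantities determine the numbers $|L_2(u)|\ge|L_3(u)|$. So $u$ and $v$ are rearrangements, a contradiction.

For the bound, fix $0<q<d<k$ and choose $u$ uniformly at random. Each triple $\{i-q,\,i,\,i+d-q\}$ with $1\le i\le k$ meets at most six of the others. So we can choose at least $k/7$ pairwise disjoint triples.

For each chosen triple, with probability at least $1/27$, we have $u_i=3$ while each of the other two positions carries a 1 or lies outside the word. These events are independent, and any one of them prevents $d$ from forcing $q$. A union bound over the fewer than $k^2$ pairs $(q,d)$ completes the proof. ∎

We do not know the least length of a counterexample to the Rearrangement Conjecture. Nor do we know whether Wilf-equivalent words must have the same largest letter.
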